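\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}

\title{Expansiveness on Lie groups and solenoids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a topological group with identity $e$, and let $\rho$ be an
\emph{endomorphism action} of a semigroup $\G$ on $G$, that is, an action by
continuous endomorphisms. One calls $\rho$ \emph{expansive} if some
neighborhood of $e$ contains the orbit of no point other than $e$. A
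neighborhood with this property is also called \emph{expansive}. For compact
metrizable $G$ this amounts to the usual requirement that $\G$ can move any two
different points a fixed distance apart. As in \cite[\S2]{Bh}, $\G$ has an
identity element which acts trivially; one is adjoined if necessary (see
Remark~\ref{unit}).

Early results on expansiveness concern vector spaces \cite{Ei}, compact
connected groups \cite{Lam,Law} and $\Z^d$-actions on compact abelian groups
\cite{Sc}. Bhattacharya \cite{Bh} found criteria, Theorems A and B below, that
hold for every semigroup acting on a connected Lie group or a solenoid. His
proofs first extract a finitely generated subsemigroup. For solenoids he then
lifts small orbits to a vector space by an induction on characters, and returns
to the whole semigroup by way of an auxiliary quotient group.

A second route to Theorem B comes from the work of Einsiedler and Rindler
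\cite{ER} and of Chung and Li \cite[\S3]{CL} on group actions, which
Donoso-Echenique \cite[\S3.1]{Do} carried over to semigroups. There the dual
group is presented as $\Z[\G]^n/J$, and expansiveness is shown to mean that no
non-zero element of $\ell^\infty(\G)^n$ annihilates $J$. The proof takes a limit
in $\ell^\infty(\G)^n$ along the net of finitely generated submodules of $J$,
and then lifts small orbits to bounded real functions on $\G$. That method also
covers infinite-dimensional compact abelian groups, which we do not consider. It
does not address Theorem A.

In this paper both theorems are deduced from one elementary observation. If all
non-zero orbits of a linear action are unbounded, then there are finitely many
elements of $\G$ such that each vector is at least doubled in length by one of
them. Near $e$, these finitely many elements commute with a logarithm. So a
point with a small orbit must have logarithm zero, since otherwise its
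logarithm could be doubled forever. The argument needs no reduction to finitely
generated semigroups, no module presentation, no function space and no lifting
of entire orbits. Beyond the basic properties of the exponential map and of
Pontryagin duality, it uses only the compactness of the unit sphere in $\R^d$.

\medskip
The observation is proved in Section 2. Section 3 applies it to a Lie group
$G$. In that case $L(G)$ is the Lie algebra, and $\rho_e(\g)$ is the derivative
of $\rho(\g)$ at $e$.

\begin{thmA}[Bhattacharya]
An endomorphism action $\rho$ of a semigroup $\G$ on a connected Lie group $G$
is expansive if and only if every non-zero vector of $L(G)$ has an unbounded
$\rho_e$-orbit.
\end{thmA}

Section 4 applies it to a \emph{solenoid} $G$, meaning a compact connected
abelian group of finite dimension. The dual group $\widehat G$ is a right
$\Z[\G]$-module under $\chi\g=\chi\circ\rho(\g)$. In this case $L(G)$ is the
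finite-dimensional real vector space $\mathrm{Hom}(\widehat G,\R)$, and
$(\rho_e(\g)p)(\chi)=p(\chi\g)$.

\begin{thmB}[Bhattacharya]
An endomorphism action $\rho$ of a semigroup $\G$ on a solenoid $G$ is expansive
if and only if
\begin{itemize}
\item[a)] the $\Z[\G]$-module $\widehat G$ is finitely generated, and
\item[b)] every non-zero vector of $L(G)$ has an unbounded $\rho_e$-orbit.
\end{itemize}
\end{thmB}

The ingredients have precedents. Our proofs of necessity are the standard ones,
found in \cite{Bh}. For a single operator, doubling by finitely many iterates is
the uniform expansiveness of Eisenberg and Hedlund \cite{EH}, and it is familiar
from quasi-Anosov diffeomorphisms \cite{Ma}. Compactness of the sphere is used
in \cite[Lemma 3.1]{Bh} to find the finitely generated subsemigroup. The device
of showing that a small integer vanishes, used in Lemma~\ref{log}, occurs in
\cite[Theorem 4.6]{Bh} and in \cite{CL,Do}. The simplification here lies in
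running the doubling argument in $G$ itself, through a logarithm that needs to
be equivariant only for one element of $\G$ at a time.

\section{Preliminaries}

In this section $\G$ acts by continuous endomorphisms on a topological group
$G$, and linearly on a finite-dimensional real normed space $V$. From now on we
write actions as $\g g$ and $\g v$, and orbits as $\G g$ and $\G v$. The phrase
``for $g$ near $e$'' means ``for all $g$ in some neighborhood of $e$''.

The first lemma gives the necessity of the orbit condition in both theorems.

\begin{lemma}\label{nec}
Let $E:V\to G$ be a continuous equivariant map such that $0$ is an isolated
point of $E^{-1}(e)$. If the action on $G$ is expansive, then every non-zero
vector of $V$ has an unbounded orbit.
\end{lemma}

\begin{proof}
Suppose that $\G v$ is bounded. For all small $t>0$ the orbit
$\G E(tv)=E(t\,\G v)$ lies in a given expansive neighborhood, so $E(tv)=e$.
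Since $0$ is isolated in $E^{-1}(e)$, this forces $v=0$.
\end{proof}

For sufficiency we use a map in the opposite direction.

\begin{definition}
A map $\ell:G\to V$ is \emph{locally equivariant} if, for each $\g\in\G$, we
have $\ell(\g g)=\g\ell(g)$ for $g$ near $e$. The neighborhood may depend on
$\g$, and $\ell$ need not be continuous.
\end{definition}

\begin{lemma}\label{double}
Suppose that every non-zero vector of $V$ has an unbounded orbit, and let
$\ell:G\to V$ be bounded and locally equivariant. Then $e$ has a neighborhood
$U$ such that $\G g\subset U$ implies $\ell(g)=0$.
\end{lemma}

\begin{proof}
The open sets $\{v:\|\g v\|>2\}$, $\g\in\G$, cover the unit sphere. By
compactness there is a finite set $S\subset\G$ such that each $v\ne0$ satisfies
$\|sv\|>2\|v\|$ for some $s\in S$. Choose a neighborhood $U$ of $e$ on which
$\ell(sg)=s\ell(g)$ for all $s\in S$.

Suppose that $\G g\subset U$ and $\ell(g)\neq0$. Since $g\in U$, some $s\in S$
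gives
\[
\|\ell(sg)\|=\|s\ell(g)\|>2\|\ell(g)\| .
\]
The orbit of $sg$ also lies in $U$, so this step can be repeated indefinitely.
That contradicts the boundedness of $\ell$.
\end{proof}

\begin{remark}\label{unit}
The convention that $\G$ has an identity matters. The semigroup
$\{2,4,8,\dots\}$ acting on $\R/\Z$ meets the conditions of both theorems, yet
all its elements send $1/2$ to $0$. If no identity is adjoined, the criteria
need exactly one extra condition, namely
$\bigcap_{\g}\ker\rho(\g)=\{e\}$. This is clearly necessary. It is sufficient
because, if $U$ is expansive for $\G\cup\{1\}$ and $\G g\subset U$, then
$\g g=e$ for every $\g\in\G$.
\end{remark}

\section{Expansive actions on Lie groups}

Let $G$ be a Lie group, and fix a norm on $L(G)$. Recall that
$\exp:L(G)\to G$ is continuous, satisfies $\g\exp v=\exp(\g v)$, and maps some
open ball $B$ centered at $0$ homeomorphically onto a neighborhood $W$ of $e$.

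\begin{proof}[Proof of Theorem A]
Necessity is Lemma~\ref{nec} with $E=\exp$.

For sufficiency, let $\ell:G\to B$ be the inverse of $\exp|_B$ on $W$, and $0$
outside $W$. This map is bounded. Given $\g$, for $g$ near $e$ we have
$\g g=\exp(\g\ell(g))$ and $\g\ell(g)\in B$, and hence $\ell(\g g)=\g\ell(g)$.
So Lemma~\ref{double} applies and provides a neighborhood $U$. If
$\G g\subset U\cap W$, then $g=\exp\ell(g)=\exp 0=e$.
\end{proof}

\begin{remark}
The proof uses only elements of the subsemigroup generated by the identity and
the finite set $S$ from the proof of Lemma~\ref{double}. That subsemigroup
therefore acts expansively, which recovers \cite[Corollary 3.2]{Bh}.
\end{remark}

\section{Expansive actions on solenoids}

Let $G$ be a solenoid. Characters take values in $\R/\Z$ and are written
additively. We use three standard facts of duality theory
\cite[\S\S23--24]{HR}.
\begin{itemize}
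\item[(D1)] Evaluation identifies $G$ with $\mathrm{Hom}(\widehat G,\R/\Z)$,
carrying the topology of pointwise convergence.
\item[(D2)] A set of characters generates the group $\widehat G$ if and only if
$e$ is their only common zero.
\item[(D3)] The group $\widehat G$ has finite rank $d=\dim G$.
\end{itemize}
By (D2), condition a) says that for some finite $F\subset\widehat G$ the
characters in $F\G=\{\chi\g:\chi\in F,\ \g\in\G\}$ have no common zero other
than $e$.

Fix a maximal $\Z$-linearly independent family $\chi_1,\dots,\chi_d$ in
$\widehat G$. Each $\chi\in\widehat G$ then satisfies a relation
\begin{equation}\label{rel}
m\chi=m_1\chi_1+\dots+m_d\chi_d ,\qquad m,m_i\in\Z,\quad m\geq1 .
\end{equation}
The $\chi_i$ form a basis of $\widehat G\otimes\Q$, so
$p\mapsto(p(\chi_1),\dots,p(\chi_d))$ is a linear isomorphism from $L(G)$ onto
$\R^d$. We put $\|p\|=\max_i|p(\chi_i)|$.

\subsection{Necessary conditions}

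\begin{proposition}\label{necB}
If $\rho$ is expansive, then a) and b) hold.
\end{proposition}

\begin{proof}
Let $U$ be an expansive neighborhood. By (D1) it contains the common zeros of
some finite set $F\subset\widehat G$. If all of $F\G$ vanishes at $g$, then
$\G g\subset U$, so $g=e$. This proves a).

By (D1) again, the formula $\chi(E(p))=p(\chi)+\Z$ defines a continuous
homomorphism $E:L(G)\to G$. It is equivariant, because
$\chi(\g E(p))=p(\chi\g)+\Z=\chi(E(\g p))$. If $E(p)=e$, then every $p(\chi_i)$
is an integer, so $p=0$ or $\|p\|\geq1$. Now b) follows from Lemma~\ref{nec}.
\end{proof}

\subsection{A logarithm on a solenoid}

For $\chi\in\widehat G$ and $g\in G$, let $\tilde\chi(g)$ be the representative
of $\chi(g)$ in $(-\frac12,\frac12]$. Note that $\tilde\chi(g)\to0$ as $g\to e$.
Define $\ell:G\to L(G)$ by
\[
\ell(g)(\chi_i)=\tilde\chi_i(g),\qquad i=1,\dots,d .
\]
This map is bounded, since $\|\ell(g)\|\leq\frac12$.

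\begin{lemma}\label{log}
For each $\chi\in\widehat G$ we have $\ell(g)(\chi)=\tilde\chi(g)$ for $g$ near
$e$. Consequently $\ell$ is locally equivariant.
\end{lemma}

\begin{proof}
By \eqref{rel}, the number
\[
m\bigl(\tilde\chi(g)-\ell(g)(\chi)\bigr)
 =m\tilde\chi(g)-\sum_i m_i\tilde\chi_i(g)
\]
is an integer. It tends to $0$ as $g\to e$, so it vanishes for $g$ near $e$.

Given $\g$, apply this to the characters $\chi_1\g,\dots,\chi_d\g$. For $g$ near
$e$ and every $i$ we obtain
\[
(\g\ell(g))(\chi_i)=\ell(g)(\chi_i\g)=\tilde\chi_i(\g g)=\ell(\g g)(\chi_i).
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem B}

Necessity is Proposition~\ref{necB}. Conversely, assume a) and b), and choose a
finite set $F$ such that $F\G$ generates $\widehat G$. By b) and
Lemma~\ref{log}, we can apply Lemma~\ref{double} to $\ell$ and obtain a
neighborhood $U$. Using Lemma~\ref{log}, shrink $U$ so that
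$\ell(h)(\chi)=\tilde\chi(h)$ for all $h\in U$ and $\chi\in F$.

Suppose that $\G g\subset U$. For each $\g$, the orbit of $\g g$ lies in $U$ as
well. Hence $\ell(\g g)=0$, and so $\chi(\g g)=0$ for all $\chi\in F$. Thus all
of $F\G$ vanishes at $g$, and $g=e$. \qed

\begin{remark}
Connectedness was used in neither proof. Theorem A therefore holds for every Lie
group, and Theorem B for every compact abelian group whose dual has finite
torsion-free rank.
\end{remark}

\end{document}
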